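\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HP}{\mathbb{H}P^2}
\newcommand{\del}{\partial}
\newcommand{\dM}{\widehat d}
\newcommand{\an}[1]{\langle #1 \rangle}
\newcommand{\cs}{\mathbin{\sharp}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\setlist{leftmargin=*}

\title[The classification of $2$-connected $7$-manifolds: a short proof]
{A short proof of the classification of $2$-connected $7$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

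\begin{abstract}
Crowley and Nordstr\"om classified closed smooth $2$-connected $7$-manifolds up to diffeomorphism. We give a short proof of their theorem, including the realisation of the invariants and of all isomorphisms between them.

From an isomorphism of invariants we build a bordism and write down a group of middle-dimensional classes whose removal by surgery leaves an $h$-cobordism. The argument treats finite and infinite cohomology together. It uses neither the classification up to almost diffeomorphism nor modified surgery theory.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds below are smooth, compact and oriented, and diffeomorphisms preserve orientation. The letter $M$ is reserved for closed $2$-connected $7$-manifolds. A $2$-connected manifold $N$ has a unique spin structure, and hence a spin characteristic class $p_N \in H^4(N)$ with $2p_N = p_1(N)$.

\subsection{Background}

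Dimension $7$ is one of the exceptions in Wall's classification of highly connected odd-dimensional manifolds \cite{wall67}. Wilkens \cite{wilkens72} showed that $H^4(M)$, the linking form and $p_M$ determine $M$ up to connected sum with homotopy spheres, apart from an ambiguity caused by $2$-torsion. Crowley \cite{crowley02} removed the ambiguity by means of a family of quadratic refinements of the linking form. He also obtained the smooth classification for finite $H^4(M)$, using the invariant of Eells and Kuiper \cite{eells62}.

Crowley and Nordstr\"om \cite{CN} extended the Eells--Kuiper invariant to the case where $p_M$ has infinite order, and so completed the smooth classification. Kreck \cite{kreck18} found a second proof that the invariants are complete. Our purpose is to give a simpler proof of the whole theorem.

\subsection{The classification}

We recall the algebraic objects of \cite{CN}. Let $G$ be a finitely generated abelian group with torsion subgroup $T$, let $b \colon T \times T \to \Q/\Z$ be a nonsingular symmetric bilinear form, and let $p \in 2G$. Write $d = 2e$ for the largest integer dividing $p$ in $G/T$, with $d = 0$ if $p \in T$, and put
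\begin{equation} \label{eq:dhat}
\dM := \gcd\bigl(28, \tfrac14 \lcm(4,d)\bigr) = \gcd\bigl(28,\, e,\, \tbinom{e+1}{2}\bigr).
\end{equation}
Let $S_2 := \{h \in G : p - 2h \in T\}$. Let $S_d := \{k \in G : p - dk \in T\}$ if $d > 0$, and $S_d := T$ if $d = 0$. Both sets are cosets of $T$, and $eS_d \subseteq S_2$.

A \emph{family of quadratic refinements} $q^\circ$ assigns to each $h \in S_2$ a function $q^h \colon T \to \Q/\Z$, such that for all $x, y \in T$
\begin{equation} \label{eq:q}
\begin{gathered}
q^h(x+y) = q^h(x) + q^h(y) + b(x,y), \qquad q^h(x) - q^h(-x) = b(x, p-2h), \\
q^{h+y}(x) = q^h(x) - b(x,y).
\end{gathered}
\end{equation}
The Arf invariant $A(q) \in \Q/\Z$ of such a function $q$ is given by
\[ \sum_{x \in T} \exp(2\pi i q(x)) = \sqrt{|T|}\, \exp(2\pi i A(q)). \]
A \emph{mod $28$ Gauss refinement} is a function $\mu \colon S_d \to \Q/\dM\Z$ such that for all $k \in S_d$ and $t \in T$
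\begin{equation} \label{eq:mu}
\mu(k) \equiv A(q^{ek}) \bmod \Z, \qquad
\mu(k+t) - \mu(k) = e\, q^{ek}(t) - \tbinom{e+1}{2}\, b(t,t).
\end{equation}
The quadruple $(G, q^\circ, \mu, p)$ is a \emph{mod $28$ distillation}. Given $(G,b,p)$, it is determined by $q^{ek}$ and $\mu(k)$ for any one $k \in S_d$. An \emph{isomorphism of distillations} is a group isomorphism $F \colon G_1 \to G_0$ such that $F(p_1) = p_0$, $q_1^h = q_0^{F(h)} \circ F$ for all $h$, and $\mu_1 = \mu_0 \circ F$.

Every $M$ has a mod $28$ distillation $(H^4(M), q^\circ_M, \mu_M, p_M)$, whose terms $q_M^\circ$ and $\mu_M$ are its quadratic linking family and its generalised Eells--Kuiper invariant (see Definition~\ref{def:inv}). We prove the following result, which is \cite[Theorem 1.3]{CN}.

\begin{thm}[Smooth classification] \label{thm:class}
Each mod $28$ distillation is isomorphic to that of a closed $2$-connected $7$-manifold. For two such manifolds $M_0$ and $M_1$, a group isomorphism $F \colon H^4(M_1) \to H^4(M_0)$ is induced by a diffeomorphism $M_0 \to M_1$ if and only if it is an isomorphism of their distillations.
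\end{thm}

\subsection{An overview of the proof and its relation to earlier work}

The main task is to construct a diffeomorphism from $F$. Take $3$-connected coboundaries $W_i$ of $M_i$ and form the bordism $V := (-W_0) \cs W_1$. Let $P \subseteq H^4(V)$ consist of the classes whose two boundary values correspond under $F$, and let $\Gamma \subseteq P$ consist of those whose boundary values are torsion. Since $F$ preserves $q^\circ$, the group $\Gamma$ is a unimodular lattice with a characteristic element. Since $F$ preserves $\mu$, we can arrange that these data come from a closed $8$-manifold $X$. The graph of a retraction $P \to \Gamma$ is then a subgroup of $H^4(V \cs (-X))$, and surgery on its annihilator gives the required $h$-cobordism.

The proof in \cite{CN} has two stages. The first is the almost diffeomorphism classification of \cite{crowley02}. This combines Wall's diffeomorphism classification of handlebodies \cite{wall62} with the stable classification of their possibly degenerate forms. The second stage removes a homotopy sphere, by splitting an $S^3$-bundle over $S^4$ off $M$, constructing almost diffeomorphisms of that bundle and computing characteristic numbers of their mapping tori. The proof in \cite{kreck18} applies modified surgery over $B\mathrm{Spin} \times K(\Z^m,4)$. It needs bordism computations for this space, a reduction to the case of finite $H^4(M)$, and the algebraic analysis of the surgery obstruction in \cite[\S 9]{kreck99}.

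Our argument needs none of these steps. Adding $X$ makes the classes to be killed explicit, and the free part of $H^4(M)$ enters only through the choice of the retraction. The two results on which the proof in \cite{CN} rests become consequences (Corollary~\ref{cor:inertia}).

Several of the ingredients are known. The lattice $\Gamma$ is the usual gluing of two lattices along their discriminant groups, as used by Wall \cite{wall72}, and by Crowley \cite[Chapter 3]{crowley02} in the presence of characteristic elements. Crowley also realises this gluing by handlebodies. Building an $h$-cobordism from a diagonal isotropic subgroup goes back to Wall's work on $4$-manifolds \cite{wall64}. Proposition~\ref{prop:surgery}, which we prove directly, is a cohomological form of a simple case of Kreck's theorem on elementary obstructions \cite[Theorem 3]{kreck99}. From \cite{kreck18} we take the ideas of working with one fixed $k \in S_d$ and of correcting characteristic numbers by adding closed manifolds, as well as the second expression in \eqref{eq:dhat}.

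\subsection{Organisation}

Section~\ref{sec:inv} lists the classical results that we assume and establishes the properties of the invariants. Section~\ref{sec:class} proves Theorem~\ref{thm:class}. No result of \cite{CN}, \cite{crowley02} or \cite{kreck18} is used.

\section{Invariants} \label{sec:inv}

After stating our inputs in Section~\ref{ss:inputs}, we describe the algebra of a $3$-connected coboundary in Section~\ref{ss:models}. In Section~\ref{ss:dist} we recall the definition of the distillation of $M$ and check that it is a diffeomorphism invariant.

\subsection{Classical results} \label{ss:inputs}

A \emph{lattice} is a finitely generated free abelian group $L$ with a nondegenerate symmetric $\Q$-valued bilinear form $x \cdot y$. We write $x^2 := x \cdot x$, and denote the signature by $\sigma(L)$ and the dual lattice by $L^\vee \subset L \otimes \Q$. The lattice is \emph{integral} if $L \subseteq L^\vee$ and \emph{unimodular} if $L = L^\vee$.

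For integral $L$, an element $c \in L^\vee$ is \emph{characteristic} if $c \cdot x \equiv x^2 \bmod 2$ for all $x \in L$. Since $x \mapsto x^2 \bmod 2$ is additive on $L$, such elements exist, and they form a coset of $2L^\vee$. Each defines a function
\[ q_c \colon L^\vee/L \to \Q/\Z, \qquad q_c([x]) := -\tfrac12 (x^2 + c \cdot x). \]

Besides standard algebraic topology, we assume the following.

\begin{enumerate}[label=(\Alph*)]
\item \label{A} Every $M$ bounds a $3$-connected $8$-manifold \cite{milnor63, milnor61}. Every closed spin $8$-manifold $X$ has $p_X^2 - \sigma(X) = 224 \widehat A(X) \in 224\Z$ \cite{atiyah59}.

\item \label{B} Oriented rank $4$ vector bundles over $S^4$ are classified by their Euler number and spin characteristic number. A pair of integers occurs exactly when the two have the same parity \cite{wall62}.

\item \label{C} If $W$ is a $3$-connected $8$-manifold, any classes $u_1, \dots, u_r \in H_4(W)$ with $u_i \cdot u_j = 0$ for $i \neq j$ are represented by disjoint embedded spheres in the interior (Hurewicz's theorem and the Whitney trick \cite{milnor61, milnor65}). The normal bundle of the $i$th sphere has the invariants $u_i \cdot u_i$ and $\an{p_W, u_i}$.

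\item \label{D} A simply connected $8$-dimensional $h$-cobordism is a product \cite{smale62, milnor65}.

\item \label{E} A homotopy $7$-sphere that bounds a spin manifold $W$ with $p_W^2 \equiv \sigma(W) \bmod 224$ is diffeomorphic to $S^7$ \cite{kervaire63, eells62}.

\item \label{F} If $c$ is characteristic for an integral lattice $L$, then $A(q_c) \equiv \frac18(c^2 - \sigma(L)) \bmod \Z$. This restates van der Blij's formula \cite{blij59}
\[ \sum_{[x] \in L^\vee/L} \exp\bigl(\pi i (x + \tfrac{c}{2})^2\bigr) = \sqrt{|L^\vee/L|}\, \exp\bigl(\tfrac{\pi i}{4} \sigma(L)\bigr), \]
whose left side does not depend on $c$. For $c = 0$ it is Milgram's formula \cite[Appendix 4]{milnor73}.
\end{enumerate}

\subsection{Algebraic models of coboundaries} \label{ss:models}

Let $W$ be a $3$-connected $8$-manifold whose boundary components, if any, are $2$-connected. Then $H_3(W) = H_3(W, \del W) = 0$. By duality and universal coefficients, $H_4(W)$ is free with dual $H^4(W)$, and there is an exact sequence
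\begin{equation} \label{eq:seq}
H_4(W) \xrightarrow{\ \lambda\ } H^4(W) \xrightarrow{\ j\ } H^4(\del W) \longrightarrow 0,
\end{equation}
where $\lambda$ is the adjoint of the intersection form and $j$ is restriction.

The group $L_W := \ker j$ is the quotient of $H_4(W)$ by the radical of this form, so it is an integral lattice of signature $\sigma(W)$. Its dual is the annihilator of the radical. That is,
\[ L_W^\vee = \{x \in H^4(W) : jx \text{ is torsion}\}, \]
and $L_W^\vee/L_W$ is the torsion subgroup of $H^4(\del W)$. The form on $L_W^\vee$ is the cup product of lifts to $H^4(W, \del W; \Q)$, and it satisfies
\begin{equation} \label{eq:pair}
x \cdot \lambda u = \an{x, u} \qquad \text{for } x \in L_W^\vee,\ u \in H_4(W).
\end{equation}

By \ref{B} and \ref{C}, we have $\an{p_W, u} \equiv u \cdot u \bmod 2$ for all $u \in H_4(W)$. So every element of $L_W^\vee$ of the form $p_W - 2m$ is characteristic for $L_W$. It also follows that $p_W$ vanishes mod $2$ on the radical of the mod $2$ intersection form. Hence $p_W$ lies in the image of $\lambda$ mod $2$, and $p_{\del W} = jp_W$ is even.

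We need the following plumbing construction, which is the existence part of \cite{wall62}.

\begin{lem} \label{lem:plumb}
Let $H$ be a finitely generated free abelian group with a symmetric bilinear integer-valued form, possibly degenerate. Let $\alpha \in \Hom(H,\Z)$ satisfy $\alpha(u) \equiv u \cdot u \bmod 2$ for all $u \in H$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a $3$-connected $8$-manifold $W$ with $2$-connected boundary such that $H_4(W) \cong H$ as forms, with $p_W$ corresponding to $\alpha$.
\item If $H$ is unimodular and $\alpha^2 \equiv \sigma(H) \bmod 224$, there is a closed $3$-connected $8$-manifold with the same data.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis $(u_i)$ of $H$. Attach $4$-handles to $D^8$ along unknotted $3$-spheres with pairwise linking numbers $u_i \cdot u_j$. By \ref{B}, the framings can be chosen so that the $i$th resulting $4$-sphere has normal bundle with invariants $u_i \cdot u_i$ and $\alpha(u_i)$. The boundary comes from $S^7$ by surgery on $3$-spheres, so it is $2$-connected. In case (ii) it is a homotopy sphere by \eqref{eq:seq}, and by \ref{E} we can cap it off with a disc.
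\end{proof}

\subsection{The distillation of a manifold} \label{ss:dist}

Let $d = 2e$, $\dM$, $S_2$ and $S_d$ be defined from $(H^4(M), p_M)$, and let $W$ be a $3$-connected coboundary of $M$. For $n \in H^4(W)$ with $jn \in S_d$, put
\[ g(W,n) := \tfrac18 \bigl( (p_W - dn)^2 - \sigma(W) \bigr) \in \Q. \]

\begin{defn}[\cite{crowley02, CN}] \label{def:inv}
For $x, y \in L_W^\vee$ and $m, n \in H^4(W)$ with $jm \in S_2$ and $jn \in S_d$, set
\begin{align*}
b_M(jx, jy) &:= -x \cdot y \mod \Z, \\
q_M^{jm}(jx) &:= -\tfrac12 \bigl( x^2 + (p_W - 2m) \cdot x \bigr) \mod \Z, \\
\mu_M(jn) &:= g(W,n) \mod \dM\Z.
\end{align*}
\end{defn}

The first line is the usual description of the linking form. The behaviour of $\mu_M$ is governed by the following identity, valid for any symmetric bilinear form:
\begin{equation} \label{eq:identity}
\frac{(c - dx)^2 - c^2}{8} = -e\, \frac{x^2 + c \cdot x}{2} + \binom{e+1}{2} x^2.
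\end{equation}

\begin{prop} \label{prop:inv}
The quadruple $(H^4(M), q_M^\circ, \mu_M, p_M)$ is a mod $28$ distillation, independent of all choices. Diffeomorphisms induce isomorphisms of distillations.
\end{prop}

\begin{proof}
Use a diffeomorphism, possibly the identity, to identify $M_0$ and $M_1$ with one manifold $M$. Given $3$-connected coboundaries $W_i$ of $M_i$, form the closed $3$-connected manifold $X := (-W_0) \cup_M W_1$. Evaluate the formulas of Definition~\ref{def:inv} at the same elements of $H^4(M)$, once with lifts to $W_0$ and once with lifts to $W_1$. By Mayer--Vietoris, the lifts are the restrictions of classes $x, y, m, n \in H^4(X)$.

Classes on $X$ that are torsion on $M$ come rationally from
\[ H^4(X,M;\Q) = H^4(W_0,M;\Q) \oplus H^4(W_1,M;\Q). \]
So the product of two of them is their product on $W_1$ minus their product on $W_0$. Also $\sigma(X) = \sigma(W_1) - \sigma(W_0)$. Using \eqref{eq:identity}, the two values of $b_M$, $q_M^\circ$ and $\mu_M$ therefore differ, up to sign, by
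\[ x \cdot y, \qquad \frac{x^2 + p_X \cdot x}{2} - m \cdot x, \qquad
\frac{p_X^2 - \sigma(X)}{8} - e\, \frac{n^2 + p_X \cdot n}{2} + \binom{e+1}{2} n^2. \]
Since $p_X$ is characteristic, the first two are integers. The third lies in $\dM\Z$ by \ref{A} and \eqref{eq:dhat}. This proves independence of choices and naturality.

The form $b_M$ is nonsingular because it is the negative of the discriminant form of $L_W$, and the rules \eqref{eq:q} are immediate from the definition. If $k = jn$ and $c = p_W - dn$, then $q_M^{ek} = q_c$. So the first rule of \eqref{eq:mu} is \ref{F}, and the second is \eqref{eq:identity} with $x$ a lift of $t$.
\end{proof}

\section{The classification} \label{sec:class}

We realise all distillations in Section~\ref{ss:real}. Section~\ref{ss:surgery} gives a criterion for a bordism to yield a diffeomorphism, and in Section~\ref{ss:proof} we construct a bordism that meets it.

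\subsection{Realising the invariants} \label{ss:real}

The next lemma is due to Wall \cite[Theorem 6]{wall63}. We include a proof by descent, of a classical kind, which avoids the classification of linking forms.

\begin{lem} \label{lem:lattice}
Let $b$ be a nonsingular symmetric bilinear $\Q/\Z$-valued form on a finite abelian group $T$. There are an integral lattice $L$ and a surjection $j \colon L^\vee \to T$ with kernel $L$ such that $b(jx, jy) \equiv -x \cdot y \bmod \Z$.
\end{lem}

\begin{proof}
Consider lattices $R$ with a surjection $j \colon R \to T$ such that $b(jx,jy) \equiv -x \cdot y$. They exist: lift the matrix of $-b$ on a generating set to a symmetric rational matrix, and add a large integer multiple of the identity. The pairing between $\ker j$ and $R$ is integer-valued, so $|T| \det R$ is a nonzero integer. We may therefore choose $R$ with $|\det R|$ minimal.

We claim that $L := R^\vee$ is integral. If not, take $v, w \in R^\vee$ with $v \cdot w \notin \Z$. Choose rational numbers $a \equiv -v^2$, $a' \equiv -w^2$ and $\theta \equiv -v \cdot w \bmod \Z$ with
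\[ |a| \leq \tfrac12, \qquad |a'| < 1, \qquad aa' \leq 0, \qquad 0 < |\theta| \leq \tfrac12. \]
Enlarge $R \otimes \Q$ by an orthogonal plane with basis $v', w'$ and Gram matrix $\bigl( \begin{smallmatrix} a & \theta \\ \theta & a' \end{smallmatrix} \bigr)$, and set
\[ R' := R \oplus \Z(v + v') \oplus \Z(w + w'). \]
The two new generators pair integrally with all of $R'$. Sending them to $0 \in T$ thus makes $R'$ a lattice of the kind considered. But $|\det R'| = (\theta^2 - aa')\, |\det R|$ and $0 < \theta^2 - aa' < 1$, which contradicts minimality.

Hence $L \subseteq L^\vee = R$. The subgroup $j(L)$ is $b$-orthogonal to $j(R) = T$, so $L \subseteq \ker j$. Conversely, $\ker j \subseteq R^\vee = L$.
\end{proof}

\begin{prop} \label{prop:real}
Every mod $28$ distillation $(G, q^\circ, \mu, p)$ is isomorphic to that of some $M$.
\end{prop}

\begin{proof}
Write $G = T \oplus E$ with $E$ free, and let $k$ be the unique element of $S_d \cap E$. Take $L$ and $j$ as in Lemma~\ref{lem:lattice}, and a characteristic element $c \in L^\vee$. The difference $q^{ek} - q_c$ is a homomorphism $T \to \Q/\Z$, so it equals $b(\,\cdot\,, jm)$ for some $m \in L^\vee$. After replacing $c$ by $c + 2m$ we have $q_c = q^{ek}$. Evaluating $q(x) - q(-x)$ for this function $q$ in two ways gives $jc = p - dk$.

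By \ref{F} and \eqref{eq:mu}, the number $\frac18(c^2 - \sigma(L))$ agrees with $\mu(k)$ mod $\Z$. Adding to $(L,c)$ the rank one lattice $\an{\pm 1}$, with three times a generator as characteristic element, changes this number by $\pm 1$ and does not change $q_c$. So we may assume that it agrees with $\mu(k)$ mod $\dM$.

Apply Lemma~\ref{lem:plumb}(i) to $H := L \oplus \Hom(E,\Z)$, with the second summand as radical, and $\alpha := (c, dk) \in L^\vee \oplus E$. Let $M$ be the boundary of the resulting $W$. By \eqref{eq:seq}, we have $H^4(M) = T \oplus E = G$, $b_M = b$ and $p_M = jc + dk = p$. The lift $n := (0,k)$ of $k$ has $p_W - dn = c$. Hence $q_M^{ek} = q^{ek}$ and $\mu_M(k) = \mu(k)$, and these values determine the distillation.
\end{proof}

\subsection{Surgery on a bordism} \label{ss:surgery}

The following criterion is the only place where we construct a diffeomorphism.

\begin{prop} \label{prop:surgery}
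Let $Z$ be a $3$-connected $8$-manifold with $\del Z = (-M_0) \sqcup M_1$. Let $\Lambda \subseteq H^4(Z)$ be a subgroup with annihilator $U \subseteq H_4(Z)$, and suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p_Z \in \Lambda$;
\item $\Lambda$ restricts onto $H^4(M_0)$ and onto $H^4(M_1)$;
\item $\rk \Lambda = \frac12 \rk H^4(Z)$;
\item the intersection form vanishes on $U$.
\end{enumerate}
Then there is a diffeomorphism $f \colon M_0 \to M_1$ with $f^*(x|_{M_1}) = x|_{M_0}$ for all $x \in \Lambda$.
\end{prop}

\begin{proof}
The groups $H_s(Z, M_i)$ vanish for $s \leq 3$. By duality and universal coefficients, they also vanish for $s \geq 5$ and are free for $s = 4$. Let $r := \rk U$. Since $H_3(M_0)$ and $H_4(M_0)$ have equal rank, the sequence of the pair $(Z,M_0)$ and (iii) give $\rk H_4(Z,M_0) = \rk H_4(Z) = 2r$.

Write $U^* := \Hom(U,\Z)$. We claim that the sequence
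\begin{equation} \label{eq:U}
0 \longrightarrow U \longrightarrow H_4(Z,M_0) \longrightarrow U^* \longrightarrow 0
\end{equation}
is exact, where the map to $U^*$ is given by intersection numbers. As $U$ is a direct summand of $H_4(Z)$, evaluation $H^4(Z) \to U^*$ is onto. It kills $\Lambda$, and by (ii) every class in $H^4(Z)$ is congruent mod $\Lambda$ to one that vanishes on $M_i$. Hence $H^4(Z,M_i) \to U^*$ is onto for $i = 0, 1$. For $i = 0$ this says that $U \to H_4(Z,M_0)$ is split injective. For $i = 1$ it says, by duality, that $H_4(Z,M_0) \to U^*$ is onto. The composite is zero by (iv), and comparing ranks proves the claim.

By (iv) and \ref{C}, a basis of $U$ is represented by disjoint embedded $4$-spheres. Their normal bundles are trivial by (i), (iv) and \ref{B}. Let $Z'$ be the result of surgery on these spheres, and let $Y$ be the union of $Z$ with the $r$ copies of $D^5 \times D^4$ that effect the surgery. Up to homotopy, $Y$ is obtained from $Z$ by attaching $5$-cells along the spheres, and from $Z'$ by attaching $r$ cells of dimension $4$. In particular $Z'$ is simply connected.

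The groups $H_*(Y,M_0)$ and $H_*(Y,Z')$ are concentrated in degree $4$, where they are $H_4(Z,M_0)/U$ and $U^*$ respectively. The $4$-cells are normal discs to the spheres, so the natural map $H_4(Y,M_0) \to H_4(Y,Z')$ records intersection numbers with the spheres. It is an isomorphism by \eqref{eq:U}. Thus $H_*(Z',M_0) = 0$, and by duality $Z'$ is an $h$-cobordism.

Let $f \colon M_0 \to M_1$ be the diffeomorphism given by a product structure on $Z'$, which exists by \ref{D}. Any $x \in \Lambda$ vanishes on the spheres, so it extends over $Y$. Restricting the extension to $Z'$ shows that $f^*(x|_{M_1}) = x|_{M_0}$.
\end{proof}

\subsection{The proof of the main theorem} \label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Propositions~\ref{prop:inv} and~\ref{prop:real}, it remains to realise an isomorphism of distillations $F \colon H^4(M_1) \to H^4(M_0)$. Use $F$ to identify both distillations with $(G, q^\circ, \mu, p)$, and fix $k \in S_d$.

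\smallskip
\noindent\emph{Step 1: the coboundaries.}
Choose $3$-connected coboundaries $W_i$ of $M_i$, with restriction maps $j_i \colon H^4(W_i) \to G$, and lifts $n_i \in H^4(W_i)$ of $k$. The numbers $g(W_i,n_i)$ agree mod $\dM$, since both represent $\mu(k)$.

The quaternionic projective plane has $p_{\HP}^2 = \sigma(\HP) = 1$. So for signs $\varepsilon$ and $\delta$, replacing $(W_1, n_1)$ by $(W_1 \cs \varepsilon \HP,\ n_1 + \delta\, p_{\HP})$ changes $g(W_1,n_1)$ by
\[ \varepsilon\, \frac{(1 - \delta d)^2 - 1}{8} =
\begin{cases}
\varepsilon \binom{e+1}{2} & \text{if } \delta = -1, \\[2pt]
\varepsilon \bigl( \binom{e+1}{2} - e \bigr) & \text{if } \delta = 1.
\end{cases} \]
By \eqref{eq:dhat}, finitely many such replacements achieve
\begin{equation} \label{eq:28}
g(W_0,n_0) \equiv g(W_1,n_1) \mod 28.
\end{equation}

\smallskip
\noindent\emph{Step 2: the closed manifold.}
Let $V := (-W_0) \cs W_1$ be the interior connected sum, so that $H^4(V) = H^4(W_0) \oplus H^4(W_1)$. Define
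\[ P := \{ (x_0,x_1) \in H^4(V) : j_0x_0 = j_1x_1 \}, \qquad \Gamma := P \cap L_V^\vee. \]
Taking the common boundary value gives a surjection $P \to G$, and $\Gamma$ is the preimage of $T$. Both $p_V$ and $n := (n_0,n_1)$ lie in $P$, and $c := p_V - dn$ lies in $\Gamma$. If $x \in \Gamma$ has boundary value $t$, then
\[ \tfrac12 (x^2 + c \cdot x) \equiv q_{M_0}^{ek}(t) - q_{M_1}^{ek}(t) = 0 \mod \Z. \]
Polarising shows that $\Gamma$ is integral, and then the same congruence shows that $c$ is characteristic.

The quotient $\Gamma/L_V$ is the diagonal of $L_V^\vee/L_V = T \oplus T$. Hence
\[ [L_V^\vee : \Gamma^\vee] = [\Gamma : L_V] = |T| = [L_V^\vee : \Gamma], \]
and $\Gamma$ is unimodular. Moreover, by \eqref{eq:28},
\[ c^2 - \sigma(\Gamma) = 8 \bigl( g(W_1,n_1) - g(W_0,n_0) \bigr) \in 224\Z. \]
Lemma~\ref{lem:plumb}(ii) gives a closed $3$-connected $X$ with $H_4(X) = H^4(X) = \Gamma$ and $p_X = c$. Here both the intersection form and the Kronecker pairing are the form of $\Gamma$.

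\smallskip
\noindent\emph{Step 3: the graph.}
There is a retraction $\rho \colon P \to \Gamma$ with $\rho(p_V) = c$. Indeed, $P/\Gamma \cong G/T$ is free, and if $d = 0$ then any retraction will do. If $d > 0$, then $n$ maps to a primitive element of $G/T$, so we can choose $\rho$ with $\rho(n) = 0$. Put
\[ Z := V \cs (-X), \qquad \Lambda := \{ (x, \rho x) : x \in P \} \subseteq H^4(V) \oplus \Gamma = H^4(Z). \]
We check the hypotheses of Proposition~\ref{prop:surgery}.
\begin{enumerate}[label=(\roman*)]
\item We have $p_Z = (p_V, c) = (p_V, \rho(p_V)) \in \Lambda$.
\item The map $P \to G$ is onto.
\item Since $H^4(V)/P \cong G$ and $P/\Gamma \cong G/T$ have equal rank, $\rk H^4(V) + \rk \Gamma = 2 \rk P$.
\item Suppose that $(u,w) \in H_4(V) \oplus \Gamma$ annihilates $\Lambda$. For all $x \in \Gamma$ we have $(x,x) \in \Lambda$, so \eqref{eq:pair} gives
\[ 0 = \an{x,u} + x \cdot w = x \cdot (\lambda u + w). \]
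Thus $w = -\lambda u$. Two such classes $(u,w)$ and $(u',w')$ therefore have intersection number $u \cdot u' - \lambda u \cdot \lambda u' = 0$ in $Z$.
\end{enumerate}
We obtain a diffeomorphism $f \colon M_0 \to M_1$ with $f^*(j_1x_1) = j_0x_0$ for all $(x_0,x_1) \in P$. By the definition of $P$, this means that $f^* = F$.
\end{proof}

\subsection{Homotopy spheres and inertia}

We finish by deducing the two facts from which Theorem~\ref{thm:class} is derived in \cite{CN}. For a homotopy $7$-sphere $\Sigma$, write $\mu(\Sigma) := \mu_\Sigma(0) \in \Z/28$, and identify $H^4(M \cs \Sigma)$ with $H^4(M)$.

\begin{cor} \label{cor:inertia} \hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item An isomorphism $H^4(M_1) \to H^4(M_0)$ preserves $q^\circ$ and $p$ if and only if it is induced by a diffeomorphism $M_0 \cs \Sigma \to M_1$ for some homotopy sphere $\Sigma$.
\item There is a diffeomorphism $M \cs \Sigma \to M$ inducing the identity on $H^4(M)$ if and only if $\mu(\Sigma) \equiv 0 \bmod \dM$.
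\end{enumerate}
\end{cor}

\begin{proof}
Taking the boundary connected sum of coboundaries shows that connected sum with $\Sigma$ preserves $q_M^\circ$ and $p_M$ and adds $\mu(\Sigma)$ to $\mu_M$. By Proposition~\ref{prop:real}, $\mu(\Sigma)$ takes every value in $\Z/28$. By \eqref{eq:mu}, two mod $28$ Gauss refinements of the same family differ by a constant in $\Z/\dM\Z$. Both statements now follow from Theorem~\ref{thm:class}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{atiyah59} M.~F. Atiyah and F. Hirzebruch, \emph{Riemann--Roch theorems for differentiable manifolds}, Bull. Amer. Math. Soc. \textbf{65} (1959), 276--281.

\bibitem{blij59} F. van der Blij, \emph{An invariant of quadratic forms mod $8$}, Indag. Math. \textbf{21} (1959), 291--293.

\bibitem{crowley02} D. Crowley, \emph{The classification of highly connected manifolds in dimensions $7$ and $15$}, Ph.D. thesis, Indiana University, arXiv:math/0203253.

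\bibitem{CN} D. Crowley and J. Nordstr\"om, \emph{The classification of $2$-connected $7$-manifolds}, Proc. London Math. Soc. \textbf{119} (2019), 1--54, arXiv:1406.2226.

\bibitem{eells62} J. Eells and N.~H. Kuiper, \emph{An invariant for certain smooth manifolds}, Ann. Mat. Pura Appl. \textbf{60} (1962), 93--110.

\bibitem{kervaire63} M.~A. Kervaire and J.~W. Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. \textbf{77} (1963), 504--537.

\bibitem{kreck99} M. Kreck, \emph{Surgery and duality}, Ann. of Math. \textbf{149} (1999), 707--754.

\bibitem{kreck18} M. Kreck, \emph{On the classification of $1$-connected $7$-manifolds with torsion free second homology}, J. Topol. \textbf{11} (2018), 720--744, arXiv:1805.02391.

\bibitem{milnor61} J.~W. Milnor, \emph{A procedure for killing homotopy groups of differentiable manifolds}, Proc. Sympos. Pure Math., vol. III, Amer. Math. Soc., 1961, 39--55.

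\bibitem{milnor63} J.~W. Milnor, \emph{Spin structures on manifolds}, Enseign. Math. \textbf{9} (1963), 198--203.

\bibitem{milnor65} J.~W. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.

\bibitem{milnor73} J.~W. Milnor and D. Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{smale62} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962), 387--399.

\bibitem{wall62} C.~T.~C. Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. \textbf{75} (1962), 163--189.

\bibitem{wall63} C.~T.~C. Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology \textbf{2} (1963), 281--298.

\bibitem{wall64} C.~T.~C. Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\bibitem{wall67} C.~T.~C. Wall, \emph{Classification problems in differential topology VI}, Topology \textbf{6} (1967), 273--296.

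\bibitem{wall72} C.~T.~C. Wall, \emph{Quadratic forms on finite groups II}, Bull. London Math. Soc. \textbf{4} (1972), 156--160.

\bibitem{wilkens72} D.~L. Wilkens, \emph{Closed $(s-1)$-connected $(2s+1)$-manifolds, $s = 3, 7$}, Bull. London Math. Soc. \textbf{4} (1972), 27--31.

\end{thebibliography}

\end{document}
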